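\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hyp}{Hypotheses}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Faster computation of $p$-adic $L$-functions]{Faster computation of $p$-adic $L$-functions of totally real number fields}
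\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $p$-adic $L$-functions of a totally real field of degree $d$ to the precision $p^M$ in time $\tO(M^{\max(2,d/2)})$ and, for characters of bounded order, in time essentially the square root of the conductor. Under the ERH and at fixed precision, we give an algorithm that is subexponential in the discriminant and the conductor once root numbers are known, and in particular for all real characters.
\end{abstract}

\maketitle

\section{Introduction}

This article gives faster algorithms for the $p$-adic $L$-functions of totally real number fields. These functions interpolate values of Hecke $L$-functions at negative integers. They were constructed over $\Q$ by Kubota and Leopoldt \cite{KL}, and in general by Barsky \cite{Ba}, Cassou-Nogu\`es \cite{CN} and Deligne and Ribet \cite{DR}. Throughout, $E$ is a totally real field of fixed degree $d$ and discriminant $D$, and $\chi$ is a totally even primitive ray class character of $E$, of order $n$ and conductor $\ff$. We put $C:=D\,\Nm(\ff)$ and $\delta:=[\Q_p(\chi):\Q_p]$.

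The general algorithm of Roblot \cite{Ro} rests on Shintani's cone decomposition. Apart from a factor counting the cones, it computes a value to the precision $p^M$ in
\begin{equation}\label{eq:roblot}
\tO\big(h_{\mathfrak m}(p^dM^{d+2}c+\delta M\log p)\big)
\end{equation}
bit operations \cite[\S5.5]{Ro}. Here $h_{\mathfrak m}$ is the ray class number for a modulus divisible by $\ff$ and $p$, and $c$ is an auxiliary prime. For a Dirichlet character of conductor $f$ this is $f^{1+\epsilon}$, and Roblot asks whether the cost $f^{1/2+\epsilon}$ of the complex case can be reached. Lauder and Vonk \cite{LV} later computed the function by interpolating classical values, which they obtain from diagonal restrictions of Hilbert Eisenstein series. Their Fourier coefficients are sums over totally positive elements of trace $O(M)$, so the exponent of $M$ is still at least $d$. Interpolation is also used in \cite{KSV} for large families of quadratic Dirichlet characters. The classical values themselves can be recognized from complex approximations; see \cite{Co}, and \cite{Do,Jo} for the numerical methods. The approximate functional equation needs only about $M^{d/2}$ Dirichlet coefficients, but used directly it spends a full-precision operation on each coefficient for each of the $M$ values.

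We prove (Theorem~\ref{th:main}) that the whole function can be computed to the precision $p^M$ in either of
\[
\tO\big(\min(n,pM)\,C^{1/2}(pM)^{d/2}+np^2M^2\big)
\quad\text{and}\quad
\tO\big(C^{1/2}p^{d/2}M^{d/2+2}+npM^3\big)
\]
bit operations. The first bound lowers the exponent of $M$ in \eqref{eq:roblot} from $d+2$ to $\max(2,d/2)$. For $d\le4$ this is quasi-linear in the length of the output. The second bound lowers the exponent of $p$ to $\max(1,d/2)$. Over $\Q$, for fixed $p$ and $M$, the cost is $\tO(f^{1/2}+n)$. This answers Roblot's question for all characters of order at most $f^{1/2}$, and so for all characters when $\delta$ is also fixed.

The square root can be beaten. Assume the ERH and fix $n$, $p$ and $M$. We prove (Theorem~\ref{th:subexp}) that the function can be computed from $O(1)$ root numbers in time
\[
\exp\big(O(\sqrt{\log C\log\log C})\big).
\]
For real characters, which include the case of the $p$-adic zeta function of $E$, the root numbers are explicit and this is the total cost.

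The first method runs as follows. As in \cite{LV}, we interpolate exact values (Section~\ref{sec:interp}). All these values are Cauchy integrals of one function along one line (Subsection~\ref{sub:integral}), and the Dirichlet coefficients enter only through their power sums. The main new step computes these long integers at a logarithmic cost per coefficient (Subsection~\ref{sub:power}). It combines the multimodular approach, used for Bernoulli numbers by Harvey \cite{Ha}, with Fourier transforms at non-equispaced points in the manner of Odlyzko and Sch\"onhage \cite{OS}. Root numbers are usually found as quotients of theta series \cite{Lo}, which might be very small; a random shift removes this difficulty (Subsection~\ref{sub:root}). The second method interpolates values at $s=0$. A class group determines such a value up to a short list (Subsection~\ref{sub:zero}), and a short Euler product selects the right entry. The model here is the subexponential computation of imaginary quadratic class numbers \cite{HM}.

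Some questions remain open. One would like the cost $\tO(\delta f^{1/2})$ for every Dirichlet character, and we do not obtain it when $n$ is much larger than $\delta f^{1/2}$. We do not know whether the exponent $d/2$ is optimal for $d\ge5$. The subexponential method uses fields whose degree is exponential in $M$, so it says nothing about high precision.

\section{\texorpdfstring{$p$}{p}-adic interpolation}\label{sec:interp}

\subsection{The Iwasawa power series}

Fix embeddings of $\bar\Q$ into $\mathbb C$ and $\mathbb C_p$. Let $q:=4$ if $p=2$ and $q:=p$ otherwise. Write $x\in\Z_p^\times$ as $\omega(x)\langle x\rangle$, with $\omega(x)$ a root of unity and $\langle x\rangle\in1+q\Z_p$. The character $\kappa(\mathfrak a):=\omega(\Nm\mathfrak a)$ is totally odd. The numbers $\langle\Nm\mathfrak a\rangle$ topologically generate a group $1+p^e\Z_p$ with $q\le p^e\le qd$. Put $u:=1+p^e$. For a root of unity $\theta$ of $p$-power order, put
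\[
\psi_\theta(\mathfrak a):=\theta^{\log_p\langle\Nm\mathfrak a\rangle/\log_pu}.
\]
A product of characters always denotes the associated primitive character, and $L^*$ denotes an $L$-function with its Euler factors above $p$ removed. Set $\Delta(X):=\xi(1+X)-1$ if $\chi=\psi_\xi$ for some $\xi$, and $\Delta(X):=1$ otherwise. The following result is recalled in \cite[\S4.3]{Ro}.

\begin{theorem}[Deligne--Ribet]
There is a unique series $\fJ\in\Z_p[\chi][[X]]$ such that, for all $k\ge1$ and all $\theta$,
\begin{equation}\label{eq:interp}
\fJ(\theta u^k-1)=\Delta(\theta u^k-1)\,L^*(\chi\psi_\theta\kappa^{-k};1-k).
\end{equation}
The $p$-adic $L$-function is $L_p(\chi;1-s)=\fJ(u^s-1)/\Delta(u^s-1)$.
\end{theorem}

We shall compute $\fJ$ modulo $(p,X)^M$. This gives the numerator of $L_p(\chi;s)$ modulo $p^M$ for every $s\in\Z_p$. Replacing $M$ by $M+L$ gives $\fJ$ modulo $(p^M,X^L)$, which is the form used in \cite{Ro}.

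\subsection{Two interpolation formulas}

\begin{lemma}\label{lem:lagrange}
Let $k_1,\dots,k_M$ be an arithmetic progression of positive integers with difference $1$ or $\varphi(q)$. Put $x_j:=u^{k_j}-1$ and $\Pi(X):=\prod_j(X-x_j)$. Then $v_p(\Pi'(x_j))\le(e+2)M$ and
\[
\fJ(X)\equiv\sum_{j=1}^M\frac{\fJ(x_j)}{\Pi'(x_j)}\,\frac{\Pi(X)}{X-x_j}\pmod{(p,X)^M}.
\]
\end{lemma}

\begin{proof}
The sum is the remainder of the Weierstrass division of $\fJ$ by $\Pi$, and $\Pi\in(p,X)^M$. We have $v_p(x_i-x_j)\le e+1+v_p(i-j)$, and $v_p((j-1)!\,(M-j)!)\le M$.
\end{proof}

\begin{lemma}\label{lem:fourier}
With $r:=M-1$, we have
\[
\fJ(X)\equiv p^{-r}\sum_{i=0}^{p^r-1}\Big(\frac{1+X}{u}\Big)^{i}\sum_{\theta^{p^r}=1}\theta^{-i}\,\fJ(\theta u-1)\pmod{(p,X)^M}.
\]
\end{lemma}

\begin{proof}
By Fourier inversion, the right side is the remainder of $\fJ$ modulo $(1+X)^{p^r}-u^{p^r}$. This polynomial lies in $(p,X)^{r+1}$ because $1+X\equiv u \pmod{(p,X)}$.
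\end{proof}

\section{Values of \texorpdfstring{$L$}{L}-functions at negative integers}\label{sec:values}

Let $\rho$ be a primitive ray class character of $E$ which is totally even ($a:=0$) or totally odd ($a:=1$). From here to the end of Subsection~\ref{sub:special}, the letters $\ff$, $n$, $C$ refer to $\rho$. Implied constants depend only on $d$. The class number bound gives $\log n=O(\log2C)$. Put $\ee(x):=\exp(2\pi ix)$ and $\zeta:=\ee(1/n)$.

\subsection{Denominators}

By the theorem of Klingen and Siegel, $L(\rho;1-k)$ lies in $\Q(\zeta)$ for $k\ge1$, and its conjugates are the $L(\rho^b;1-k)$ with $b\in(\Z/n\Z)^\times$. For $k\ge2$ it vanishes unless $k\equiv a\pmod2$.

\begin{lemma}\label{lem:denom}
Put $c_i:=1+i\,\Nm(\ff)$ and $w_k:=(c_1^{dk}-1)(c_2^{dk}-1)$. Then $w_kL(\rho;1-k)\in\Z[\zeta]$ for $k\ge2$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime and $\mathfrak c$ an ideal prime to $\ell\ff$. By \cite{CN,DR}, the number $(1-\rho(\mathfrak c)\Nm\mathfrak c^k)L(\rho;1-k)$ is integral above $\ell$ once the Euler factors above $\ell$ are removed. For $k\ge2$ these factors are units above $\ell$. Since $c_1$ and $c_2$ are coprime, we can take $\mathfrak c=(c_i)$ for one of them, and then $\rho(\mathfrak c)=1$.
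\end{proof}

\subsection{An integral formula}\label{sub:integral}

Put $\Gamma_{\mathbb R}(s):=\pi^{-s/2}\Gamma(s/2)$ and
\[
\gamma(s):=s(s-1)\Gamma_{\mathbb R}(s+a)^d,\qquad\Lambda(\rho;s):=C^{s/2}\gamma(s)L(\rho;s).
\]
The function $\Lambda$ is entire, even for trivial $\rho$, and decreases rapidly in vertical strips. It satisfies $\Lambda(\rho;s)=W(\rho)\Lambda(\bar\rho;1-s)$ with $|W(\rho)|=1$.

Rotating Euler's integral through $\pm\pi/3$ gives $|\Gamma(x+iy)|\le2^x\Gamma(x)\exp(-\pi|y|/3)$. For $x\ge2$ it follows that $|\Gamma_{\mathbb R}(x+a+iy)|\le x^{x/2}\exp(-|y|/2)$, and hence
\begin{equation}\label{eq:gamma}
|\gamma(x+iy)|\ll x^{2+dx/2}\exp(-|y|/4).
\end{equation}
For real $z$ we define, with any $\sigma>z$,
\[
I(\rho;z):=\frac1{2\pi i}\int_{\Re s=\sigma}\frac{\Lambda(\rho;s)}{s-z}\,ds .
\]

\begin{proposition}\label{prop:cauchy}
For $k\ge2$ we have
\begin{equation}\label{eq:cauchy}
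\Lambda(\rho;1-k)=I(\rho;1-k)+W(\rho)\,I(\bar\rho;k).
\end{equation}
If $K\ge2$ and $|z|\le K$, then $|I(\rho;z)|\le\exp(O(K\log2CK))$. There is an integer $k_0\ge3$ with $k_0\equiv a\pmod2$, depending only on $d$ and $a$, such that $|I(\bar\rho;k_0)|\ge1$.
\end{proposition}

\begin{proof}
Apply Cauchy's formula at $1-k$ to the strip $1-\sigma\le\Re s\le\sigma$, with $\sigma>k$. On the left edge, substitute $1-s$ for $s$ and use the functional equation. This gives \eqref{eq:cauchy}. The upper bound follows from \eqref{eq:gamma} with $\sigma=K+1$.

For $k\ge3$, moving the line to $\Re s=2$ gives $I(\bar\rho;k)=\Lambda(\bar\rho;k)+O(C)$, uniformly in $k$. The Euler product gives $|\Lambda(\bar\rho;k)|\gg C^{k/2}\gamma(k)$, and $\gamma(k)\to\infty$.
\end{proof}

Let $L_N(\rho;s)$ be the Dirichlet series of $L(\rho;s)$ restricted to the ideals of norm at most $N$.

\begin{proposition}\label{prop:quad}
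Let $K\ge2$ and let $\sigma\ge2K+2$ be an integer. Put $\lambda:=\log(2C\sigma)$ and $N:=\lceil2C^{1/2}\sigma^{d/2}\rceil$. There are integers $h=O(\lambda)$ and $J=O(\sigma\lambda h)$ such that, with $s_r:=\sigma+ir/h$ and for all real $z$ with $|z|\le K$,
\begin{equation}\label{eq:quad}
I(\rho;z)=\frac1{2\pi h}\sum_{|r|\le J}\frac{C^{s_r/2}\gamma(s_r)L_N(\rho;s_r)}{s_r-z}+O(\sigma^2N^22^{-\sigma}).
\end{equation}
\end{proposition}

\begin{proof}
On the strip $|\Re s-\sigma|\le\sigma/2$ the integrand is holomorphic. By \eqref{eq:gamma} it is bounded there by $\exp(O(\sigma\lambda)-|\Im s|/4)$. The trapezoidal rule with step $1/h$ therefore has error $\exp(O(\sigma\lambda)-\pi\sigma h)$; see \cite[Th.~5.1]{TW}. Dropping the nodes with $|r|>J$ costs $\exp(O(\sigma\lambda)-J/4h)$. Both errors are at most $2^{-\sigma}$ for suitable $h$ and $J$.

On $\Re s=\sigma$ we have $|L-L_N|\le N^{2-\sigma}\zeta_E(2)\ll N^{2-\sigma}$. By \eqref{eq:gamma}, replacing $L$ by $L_N$ changes the sum by $O(\sigma^2N^2(C^{1/2}\sigma^{d/2}/N)^\sigma)$.
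\end{proof}

\subsection{Values at zero and class groups}\label{sub:zero}

Let $H/E$ be an abelian CM extension with group $G$, and let $w$ be the number of roots of unity in $H$. Let $F$ be the cyclotomic field generated by the values of the characters of $G$. If $\rho$ is a totally odd character of $G$, then $wL(\rho;0)$ is a non-zero algebraic integer \cite{CN,DR}. The next statement goes back to Wiles \cite{Wi}. We derive it from the theorem of Dasgupta and Kakde.

\begin{proposition}\label{prop:fitting}
Let $\fl$ be a prime of $F$ not dividing $w|G|$. Then $v_\fl(L(\rho;0))$ is the length of $\Cl(H)\otimes_{\Z[G]}\Z_{F,\fl}$, where $G$ acts on the completion $\Z_{F,\fl}$ through $\bar\rho$.
\end{proposition}

\begin{proof}
Let $\mathfrak t\nmid w$ be a prime of $E$ unramified in $H$, and let $\Cl^{\mathfrak t}(H)$ be the ray class group of $H$ modulo $\mathfrak t$. By \cite[Th.~1.4]{DK}, after inverting $2$, the Fitting ideal of the minus part of the Pontryagin dual of $\Cl^{\mathfrak t}(H)$ is
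\[
\Theta\cdot\prod_{v}\big(S_v,\;1-\mathrm{Fr}_vS_v/|I_v|\big).
\]
Here $v$ runs over the ramified finite primes, $S_v\in\Z[G]$ is the sum of the elements of the inertia group $I_v$, and $\rho(\Theta)=(1-\rho(\mathfrak t)\Nm\mathfrak t)L(\rho;0)$.

Let $\ell$ be the prime below $\fl$. Since $\ell\nmid w$, we can choose $\mathfrak t\nmid\ell$ split completely in $H$ with $\Nm\mathfrak t\not\equiv1\pmod\ell$. Then $\Cl^{\mathfrak t}(H)$ and $\Cl(H)$ have the same $\ell$-part, and $1-\rho(\mathfrak t)\Nm\mathfrak t$ is a unit at $\fl$. Each factor indexed by $v$ becomes the unit ideal under $\rho$, because its image contains $|I_v|$ or $1$. Finally, the $\rho$-component of the dual is dual to the $\bar\rho$-component of the class group.
\end{proof}

\section{Computational methods}

We count bit operations. The algorithms may use random bits; their output is always correct and the bounds are on the expected time. The notation $\tO$ hides powers of the logarithms of the parameters, including $C$, with exponents depending only on $d$.

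We use freely the quasi-linear algorithms for multiplication, discrete Fourier transforms of any length, Chinese remaindering, exponentials and logarithms \cite{BZ,GG}. Product trees, power series division and multipoint evaluation in degree $R$ cost $\tO(RB)$ modulo a $B$-bit integer. The same bound holds over $\Z$ or $\Z[i]$, with monic divisors, if the results have $B$ bits: work modulo $2^{B+2}$.

As in \cite{Ro}, some data on the field and the character are taken as known.

\begin{hyp}\
\begin{enumerate}
\item[(H1)] We have an integral basis of $E$ of size $(\log2D)^{O(1)}$, the polynomial $\Delta$, and, to the working precision, the minimal polynomial over $\Q_p$ of a generator of the image of $\chi$.
\item[(H2)] The conductors of $\chi$ and of its twists in \eqref{eq:interp} are known in factored form. These characters can be evaluated on an ideal in polynomial time, the value being returned as a power of a fixed root of unity.
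\end{enumerate}
\end{hyp}

By (H1), ideal arithmetic and the decomposition of a prime take polynomial time. If evaluating the character is slower than (H2) allows, note that Theorem~\ref{th:values} uses only $\tO(C^{1/2}K^{d/2}+n)$ evaluations.

\subsection{Computation of power sums}\label{sub:power}

\begin{algo}[Power sums]\label{algo:power}\
\begin{description}
\item[Input] Integers $b_0,\dots,b_N$ of absolute value $N^{O(1)}$, with $N\ge2$, and $R\ge1$.
\item[Output] The integers $\mu_j:=\sum_mb_mm^j$ for $0\le j\le R$.
\item[1] Choose $Y=O(R\log N)$ so that the product of the primes $\ell\le Y$ exceeds $2N^R\sum_m|b_m|$.
\item[2] For these primes and $0\le x<\ell$, compute $\sum_mb_m\ee(mx/\ell)$ with error less than $1/4$.
\item[3] For each $\ell$, apply the inverse Fourier transform of length $\ell$ and round. This gives the integers $c_{\ell,y}:=\sum_{m\equiv y\,(\ell)}b_m$.
\item[4] For each $\ell$, expand $\sum_yc_{\ell,y}/(1-yT)$ modulo $(\ell,T^{R+1})$.
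\item[5] Recover each $\mu_j$ from the coefficients of $T^j$ by Chinese remaindering.
\end{description}
\end{algo}

\begin{lemma}\label{lem:power}
Algorithm~\ref{algo:power} takes $\tO(N+R^2)$ bit operations. If the input is a list of $t$ non-zero $b_m$, the $\mu_j$ can also be computed in $\tO(tR+R^2)$ bit operations.
\end{lemma}

\begin{proof}
The coefficient of $T^j$ in Step 4 is $\mu_j$ modulo $\ell$, so the output is correct. Steps 3 and 4 cost $\tO(Y)$ for each $\ell$, and Step 5 costs $\tO(Y)$ for each $j$.

For Step 2, put $N':=N+1$ and write $N'x/\ell=r+\epsilon$ with $r\in\Z$ and $|\epsilon|\le1/2$. Then
\[
\sum_mb_m\ee(mx/\ell)=\sum_{\nu\ge0}\frac{(2\pi i\epsilon)^\nu}{\nu!}\sum_mb_m\Big(\frac m{N'}\Big)^\nu\ee(mr/N').
\]
It suffices to keep $O(\log N)$ values of $\nu$ and to work with $O(\log N)$ bits. For each $\nu$, one Fourier transform of length $N'$ gives the inner sums for all $r$. Each of the $O(Y^2)$ fractions $x/\ell$ then costs $\tO(1)$.

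For the second bound, cut the list into $\lceil t/R\rceil$ blocks of at most $R$ terms. For each block, expand $\sum b_m/(1-mT)$ modulo $T^{R+1}$ by a product tree and one division. This costs $\tO(R^2)$ per block.
\end{proof}

\subsection{Computation of root numbers}\label{sub:root}

Let $\mathfrak d$ be the different of $E$. Choose a totally positive $\alpha\in E$ such that $\mathfrak c:=\alpha\ff\mathfrak d$ is integral and prime to $\ff$. Hecke's formula \cite[\S3.3]{Mi} reads
\begin{equation}\label{eq:hecke}
W(\rho)=i^{-ad}\,\Nm(\ff)^{-1/2}\rho(\mathfrak c)\sum_{x\in(\Z_E/\ff)^\times}\rho(x\Z_E)\,\ee(\Tr\alpha x),
\end{equation}
where the representatives $x$ are totally positive. By the Chinese remainder theorem the sum is a product of $O(\log2C)$ local Gauss sums
\[
\tau(\eta):=\sum_{x\in\mathcal R^\times}\eta(x)\psi(x),\qquad\mathcal R:=\Z_E/\fq^t .
\]
Here $\fq^t$ exactly divides $\ff$, and $\eta$ and $\psi$ are primitive multiplicative and additive characters of $\mathcal R$. Both can be evaluated in polynomial time. We extend $\eta$ by zero to $\mathcal R$.

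\begin{proposition}\label{prop:gauss}
The sums $\tau(\eta^b)$, for all $b\in(\Z/n\Z)^\times$, can be computed to $O(\log2C)$ bits in $\tO(|\mathcal R|^{1/2}+n)$ bit operations. Hence so can all the $W(\rho^b)$, in $\tO(\Nm(\ff)^{1/2}+n)$ bit operations.
\end{proposition}

\begin{proof}
Let $\ell$ be the prime below $\fq$.

\emph{The case $t\ge2$.} Put $j:=\lfloor t/2\rfloor$. There is a unique $x_0$ modulo $\fq^j$ with $\eta(1+z)=\psi(-x_0z)$ for all $z\in\fq^{t-j}$. We find it by trying the at most $|\mathcal R|^{1/2}$ candidates on a basis of $\fq^{t-j}$. Averaging over the substitutions $x\mapsto x(1+z)$ gives
\[
\tau(\eta)=\Nm(\fq)^j\sum_{x\bmod\fq^{t-j},\ x\equiv x_0\,(\fq^j)}\eta(x)\psi(x),
\]
a sum of at most $|\mathcal R|^{1/3}$ terms.

By a theorem of Lamprecht and Dwork (see \cite[\S1]{Ta}), $\tau(\eta)/|\mathcal R|^{1/2}$ is a root of unity when $t\ge2$. It lies in the cyclotomic field of level $m:=8n\ell^t$, so an approximation to $O(\log m)$ bits identifies it exactly. Lift $b$ to a unit modulo $m$. Then $\tau(\eta^b)$ is $\eta(b)^b$ times the conjugate of $\tau(\eta)$ under $\ee(1/m)\mapsto\ee(b/m)$. This conjugation multiplies $\sqrt\ell$ by a quadratic residue symbol. Each $b$ therefore costs $\tO(1)$.

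\emph{The case $t=1$.} Now $\mathcal R$ is a field with $Q=\ell^j$ elements, where $j\le d$. Choose two $\mathbb F_\ell$-bases such that $\psi(xy)=\ee(\sum_ix_iy_i/\ell)$, where $x_i$ and $y_i$ are the coordinates in the first and second basis. Put
\[
g_1(y):=\sum_{m\equiv y\,(\ell)}\exp(-\pi m^2/\ell),\qquad g(y):=\prod_ig_1(y_i),\qquad g^*(x):=\prod_ig_1(x_i).
\]
Poisson summation gives $\sum_yg(y)\psi(xy)=Q^{1/2}g^*(x)$. We also have $g(0)\ge1$, $\max g\ll1$, and $\sum g\asymp\sum g^2\asymp Q^{1/2}$. For $v,v'\in\mathcal R$, set
\[
S:=\sum_yg(y)\,\bar\eta(y+v)\,\psi(v'y).
\]
Since $\tau(\eta)\bar\eta(y)=\sum_x\eta(x)\psi(xy)$, we have
\begin{equation}\label{eq:poisson}
\tau(\eta)\,S=Q^{1/2}\sum_xg^*(x+v')\,\eta(x)\,\psi(vx).
\end{equation}
To the required accuracy, both sums have $\tO(Q^{1/2})$ terms. We group the terms by the value of $\eta$ and apply a Fourier transform of length $n$. This evaluates both sums for all $\eta^b$ at once, in $\tO(Q^{1/2}+n)$ operations. We thus obtain $\tau(\eta^b)$ for every $b$ whose sum $S$ has $|S|\ge1/2$.

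Take $v$ and $v'$ uniformly at random. Then $\mathbb E|S|^2=(1-1/Q)\sum g^2$, which is $\gg Q^{1/2}$ and at least $1/2$. Moreover
\[
\mathbb E|S|^4=\sum_{y_1+y_2=y_3+y_4}\ \prod_ig(y_i)\cdot\mathbb E_v\,\bar\eta\big((y_1+v)(y_2+v)\big)\,\eta\big((y_3+v)(y_4+v)\big).
\]
The quadruples in which each $y_i$ equals another contribute at most $3(\sum g^2)^2\ll Q$. For the others, Weil's bound \cite[Th.~11.23]{IK} shows that the mean over $v$ is at most $3Q^{-1/2}$ in absolute value. They contribute $\ll Q^{-1/2}(\max g)(\sum g)^3\ll Q$.

By the Paley--Zygmund inequality, $|S|\ge1/2$ with probability $\gg1$. The same holds for each $\eta^b$, so an expected $O(\log2n)$ trials cover all $b$.
\end{proof}

\subsection{Computation of special values}\label{sub:special}

Let $K\ge k_0$. We use Proposition~\ref{prop:quad} with $\sigma:=\lceil AK\log2CK\rceil$, where $A$ is a large constant depending on $d$. Then $N=\tO(C^{1/2}K^{d/2})$, there are $\tO(K)$ nodes $s_r$, and the error term in \eqref{eq:quad} is at most $2^{-\sigma/2-1}$.

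\begin{proposition}\label{prop:integrals}
The numbers $I(\rho^b;z)$, for all $b\in(\Z/n\Z)^\times$ and all integers $|z|\le K$, can be computed with error at most $2^{-\sigma/2}$ in $\tO(\min(n,K)N+nK^2)$ bit operations.
\end{proposition}

\begin{proof}
All the factors below have absolute value at most $\exp(\tO(K))$. It is therefore enough to approximate them with error $2^{-B}$, for a suitable $B=\tO(K)$.

\emph{The coefficients.} List the $\tO(N)$ ideals of norm at most $N$ and prime to $\ff$, together with the values of $\rho$. Building them from the prime ideals costs $\tO(N)$. Let $b_{m,v}$ be the number of these ideals with norm $m$ and value $\zeta^v$.

\emph{The Dirichlet polynomials.} Fix $v$ and one of the $O(\log N)$ ranges $m_0/2<m\le m_0$, with $m_0$ a power of $2$. In this range
\[
m^{-s}=m_0^{-s}\sum_{j\ge0}\frac{s(s+1)\cdots(s+j-1)}{j!}\Big(\frac{m_0-m}{m_0}\Big)^j .
\]
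Comparison with $(1-x)^{-|s|}$ at $x=3/4$ bounds the $j$-th term of the sum by $4^{|s|}(2/3)^j$. Since $|s_r|=\tO(K)$, we may stop at $j=R$ with $R=\tO(K)$.

Compute $\mu_j:=\sum_mb_{m,v}(m_0-m)^j$ for $j\le R$ by the faster of the two methods in Lemma~\ref{lem:power}. Only $\tO(N)$ of the $b_{m,v}$ are non-zero in all. The total cost over all $v$ and all ranges is therefore $\tO(\min(nN,NR)+nR^2)$.

Multiplied by $R!\,(m_0h)^R$, the polynomial
\[
\sum_{j\le R}\mu_j\,\frac{s(s+1)\cdots(s+j-1)}{j!\,m_0^j}
\]
becomes a polynomial in $hs$ whose coefficients are integers of $\tO(K)$ bits. We expand it by a product tree and evaluate it at the Gaussian integers $hs_r$, in $\tO(K^2)$ operations. Summing over the ranges gives $\sum_mb_{m,v}m^{-s_r}$. One Fourier transform in $v$ for each node then gives all the $L_N(\rho^b;s_r)$. The total cost is $\tO(nK^2)$.

\emph{The gamma factors.} For $y:=(s_r+a)/2$ we use
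\[
\Gamma(y)=T^y\exp(-T)\sum_{j\ge0}\frac{T^j}{y(y+1)\cdots(y+j)}+\int_T^\infty x^{y-1}\exp(-x)\,dx .
\]
For a large enough integer $T=\tO(K)$, the integral and the terms with $j>4T$ contribute $O(\exp(-T/2))$. Consecutive terms have ratios that are Gaussian rationals of $\tO(1)$ bits. Binary splitting \cite[\S4.9]{BZ} therefore evaluates the sum in $\tO(K)$ operations per node.

\emph{The sums.} Fix $b$ and round the numerators in \eqref{eq:quad} to $B$ binary places. A product tree writes the sum as a quotient of two polynomials in $z$ over $\Z[i]$. Their degrees, and the lengths of their coefficients, are $\tO(K)$. Evaluating them at all $z$ and dividing costs $\tO(K^2)$.
\end{proof}

Formula \eqref{eq:cauchy} also needs $W(\rho)$ to about $\sigma$ bits, and \eqref{eq:poisson} is too slow at that precision. We recover the root number from one exact value instead.

\begin{algo}[Special values]\label{algo:values}\
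\begin{description}
\item[Input] The character $\rho$ and an integer $K\ge k_0$.
\item[Output] The exact values $L(\rho;1-k)$ for $2\le k\le K$ with $k\equiv a\pmod2$.
\item[1] Compute the $I(\rho^b;z)$ by Proposition~\ref{prop:integrals}.
\item[2] If $K=k_0$, compute the $W(\rho^b)$ by Proposition~\ref{prop:gauss}. Otherwise, run the algorithm with $K=k_0$, and solve \eqref{eq:cauchy} at $k=k_0$ for each $W(\rho^b)$.
\item[3] For all $b$ and $k$, approximate $w_kL(\rho^b;1-k)$ by means of \eqref{eq:cauchy}.
\item[4] For all $k$ and all $j$ modulo $n$, round $\sum_b\zeta^{-bj}w_kL(\rho^b;1-k)$ to an integer $t_{k,j}$.
\item[5] Return $L(\rho;1-k)=(nw_k)^{-1}\sum_jt_{k,j}\zeta^j$.
\end{description}
\end{algo}

\begin{theorem}\label{th:values}
Algorithm~\ref{algo:values} is correct and takes
\[
\tO\big(\min(n,K)\,C^{1/2}K^{d/2}+nK^2\big)
\]
bit operations.
\end{theorem}

\begin{proof}
Step 2 gives the root numbers with error $O(2^{-\sigma/2})$. For $K=k_0$ this is because $\sigma=O(\log2C)$. For $K>k_0$ it is because we divide by $I(\bar\rho^{\,b};k_0)$, whose absolute value is at least $1$.

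In Step 3 the right side of \eqref{eq:cauchy} is multiplied by $w_kC^{(k-1)/2}/\gamma(1-k)$. As $1-k+a$ is odd, $\gamma(1-k)$ is a product of gamma values at half-integers and elementary factors. The multiplier and the integrals are thus bounded by $\exp(O(K\log2CK))$. For large $A$, the error in Step 3 is less than $1/(2n)$.

The sum in Step 4 is the trace of $\zeta^{-j}w_kL(\rho;1-k)$, which is an integer by Lemma~\ref{lem:denom}. The rounding is therefore exact, and Step 5 is Fourier inversion. Apart from the uses of Propositions~\ref{prop:gauss} and~\ref{prop:integrals}, the work consists of $\tO(nK)$ operations on numbers of $\tO(K)$ bits.
\end{proof}

\subsection{Computation of \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions}

The letters $\ff$, $n$, $C$ refer to $\chi$ again.

\begin{theorem}\label{th:main}
Assume \textup{(H1)} and \textup{(H2)}. The series $\fJ$ can be computed modulo $(p,X)^M$ in
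\begin{equation}\label{eq:first}
\tO\big(\min(n,pM)\,C^{1/2}(pM)^{d/2}+np^2M^2\big)
\end{equation}
bit operations, and also in
\begin{equation}\label{eq:second}
\tO\big(C^{1/2}p^{d/2}M^{d/2+2}+npM^3\big)
\end{equation}
bit operations. After that, for any $s\in\Z_p$, the number $\Delta(u^{1-s}-1)L_p(\chi;s)$ can be computed modulo $p^M$ in $\tO(\delta M^2\log^2p)$ bit operations.
\end{theorem}

\begin{proof}
For \eqref{eq:first}, take $k_j:=j\varphi(q)$ in Lemma~\ref{lem:lagrange}. Then $\chi\kappa^{-k_j}=\chi$. One application of Theorem~\ref{th:values}, with $K=\max(k_0,M\varphi(q))$, gives all the $L(\chi;1-k_j)$.

For \eqref{eq:second}, take $k_j:=j+1$. The character $\chi\kappa^{-k_j}$ has the parity of $k_j$ and order at most $n\varphi(q)$, and its conductor divides $q\ff$. We apply Theorem~\ref{th:values} to each of these $M$ characters with $K=\max(k_0,M+1)$. Each application costs $\tO(MC^{1/2}(pM)^{d/2}+npM^2)$.

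In both cases the roots of unity involved lie in $\Z_p[\chi]$. We map the exact values to $\Q_p(\chi)$. The division in Step 5 of Algorithm~\ref{algo:values} loses only $\tO(K)$ bits of $p$-adic precision. We then multiply by $\Delta(x_j)$ and remove the at most $d$ Euler factors above $p$. By \eqref{eq:interp}, this gives the $\fJ(x_j)$ modulo $p^{(e+3)M}$ within the stated bounds.

Multiplied by $p^{(e+2)M}$, the formula of Lemma~\ref{lem:lagrange} has $p$-integral coefficients. The $\Pi'(x_j)$ are found by multipoint evaluation, and the sum by a product tree, all to the precision $p^{O(M)}$. This costs $\tO(\delta M^2\log p)$, and $\delta\le n$. The last assertion follows by computing $u^{1-s}-1\in p\Z_p$ and applying Horner's rule.
\end{proof}

\begin{remark}
A series modulo $(p,X)^M$ consists of $M(M+1)/2$ digits in $\Z_p[\chi]/p$. For fixed $E$, $\chi$ and $p$ with $d\le4$, the bound \eqref{eq:first} is therefore optimal up to logarithmic factors.
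\end{remark}

\begin{corollary}
Fix $p$ and $M$. Let $\chi$ be an even Dirichlet character of conductor $f$ and order $n$, given by its values on generators of the groups $(\Z/\ell^t\Z)^\times$ for $\ell^t\parallel f$. Assume \textup{(H1)}. Then $\fJ$ can be computed modulo $(p,X)^M$ in $\tO(f^{1/2}+n)$ bit operations. If $\delta$ is also fixed, the cost is $\tO(f^{1/2})$.
\end{corollary}

\begin{proof}
The proof of \eqref{eq:first} uses (H2) only for $\chi$. On a cyclic group of order $m$, a character of order $n'$ is determined at $x$ by $x^{m/n'}$. A table with $n'\le n$ entries for each cyclic factor therefore provides (H2). Finally, $n$ is bounded in terms of $p$ and $\delta$.
\end{proof}

We end with the subexponential method. Here the ERH is the Riemann hypothesis for all Hecke $L$-functions. Let $E_\chi/E$ be the cyclic extension cut out by $\chi$. We need one more piece of data.
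\begin{enumerate}
\item[(H3)] We have an integral basis of $E_\chi$ of size $(\log2C)^{O(1)}$, and $\chi$ as a character of $\Gal(E_\chi/E)$.
\end{enumerate}

\begin{theorem}\label{th:subexp}
Assume the ERH and \textup{(H1)--(H3)}. Fix $d$, $n$, $p$ and $M$, and let $C\ge16$. Let $P$ be the largest norm of a prime ideal at which $\chi^2$ is ramified, with $P:=1$ if there is none. Then $\fJ$ can be computed modulo $(p,X)^M$ in
\[
\exp\big(O(\sqrt{\log C\log\log C})\big)+\tO(P^{1/2})
\]
bit operations. The second term can be omitted if the root numbers of the characters $\chi\psi_\theta\kappa^{-1}$, with $\theta^{p^{M-1}}=1$, are given to $O(\log\log C)$ bits. In particular, the total cost is $C^{o(1)}$ if $\chi$ is real or unramified.
\end{theorem}

\begin{proof}
In this proof constants depend on $d$, $n$, $p$ and $M$. By Lemma~\ref{lem:fourier} and \eqref{eq:interp}, it suffices to compute $L(\rho;0)$ exactly for the $p^{M-1}$ totally odd characters $\rho=\chi\psi_\theta\kappa^{-1}$. They factor through $G:=\Gal(H/E)$, where $H$ is the CM field obtained by adjoining the $p^{e+M-1}$-th roots of unity to $E_\chi$. Its degree is bounded and its discriminant $D_H$ satisfies $|D_H|\le C^{O(1)}$. The order generated by $\Z_{E_\chi}$ and these roots of unity is maximal away from $p$. So $\Z_H$ and the action of $G$ are found in polynomial time.

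We use $w$ and $F$ as in Subsection~\ref{sub:zero}, and put $\alpha:=wL(\rho;0)\in\Z_F$. There are only boundedly many possibilities for $w$, $|G|$ and $F$. The functional equation gives
\begin{equation}\label{eq:zero}
\alpha=w\,W(\rho)\,\pi^{-d}\big(D\,\Nm(\ff_\rho)\big)^{1/2}L(\bar\rho;1),
\end{equation}
where $\ff_\rho$ is the conductor of $\rho$. Hence all conjugates of $\alpha$ are bounded by $C^{O(1)}$.

\emph{The class group.} Let $S$ be the set of primes of $H$ above the rational primes up to $12\log^2|D_H|$. It is stable under $G$, and it generates $\Cl(H)$ by Bach's theorem \cite{Bach}. Under the ERH and in bounded degree, the algorithm of de Boer, Pellet-Mary and Wesolowski \cite[\S1 and Part~2]{BPW} computes the lattice of $S$-units in expected time $\exp(O(\sqrt{\log|D_H|\log\log|D_H|}))$. This presents $\Cl(H)$ as a quotient of the permutation module $\Z^S$. We factor the class number within a bound of the same form \cite{LP}. The lengths in Proposition~\ref{prop:fitting} then follow from Smith normal forms in polynomial time.

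\emph{A short list.} There is a constant $c_F$ with the following property. For every non-zero ideal $\mathfrak b$ of $\Z_F$, lattice reduction finds a non-zero $\beta\in\mathfrak b$ whose conjugates are $O(\Nm(\mathfrak b)^{1/[F:\Q]})$, so that $\Nm(\beta\mathfrak b^{-1})\le c_F$. Let $\Sigma$ be the set of primes of $F$ that divide $w|G|$ or have norm at most $c_F$.

Proposition~\ref{prop:fitting} gives us the part $\mathfrak b$ of the ideal $(\alpha)$ prime to $\Sigma$. For the corresponding $\beta$, the quotient $\alpha/\beta$ is a $\Sigma$-unit of logarithmic height $O(\log C)$. Fix generators $\epsilon_1,\dots,\epsilon_r$ of the group of $\Sigma$-units. Then $\alpha$ is one of the $(\log C)^{O(1)}$ numbers
\[
\beta\,\epsilon_1^{n_1}\cdots\epsilon_r^{n_r},\qquad n_i=O(\log C).
\]
By Baker's theorem \cite{BW}, there is a constant $c$ such that $|\prod_i\epsilon_i^{n_i}-1|\ge B^{-c}$ whenever the product is not $1$ and $B\ge\max(2,|n_1|,\dots,|n_r|)$. The ratio of two distinct numbers in the list therefore differs from $1$ by at least $(\log C)^{-O(1)}$. So $\alpha$ is identified by a complex approximation with relative error $(\log C)^{-c'}$, for a suitable constant $c'$.

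\emph{The approximation.} We use \eqref{eq:zero}. Under the ERH, the Euler product over the primes of norm at most $x$ gives $L(\bar\rho;1)$ with relative error $O(x^{-1/2}\log^2Cx)$. This follows from \cite[Th.~5.15]{IK} by partial summation, and $x=(\log C)^{O(1)}$ suffices.

It remains to approximate $W(\rho)$, for which we use the local factors of \eqref{eq:hecke}. At a prime dividing $np$, the ring $\mathcal R$ has bounded size, since $\rho$ has bounded order. At any other ramified prime $\fq$, the ring $\mathcal R$ is a field and $\eta$ is the local component of $\chi$. If $\eta$ is quadratic, $\tau(\eta)$ is given explicitly by the formulas of Gauss and Hasse--Davenport. Otherwise $\Nm(\fq)\le P$, and Proposition~\ref{prop:gauss} computes $\tau(\eta)$ in $\tO(P^{1/2})$ bit operations.
\end{proof}

\end{document}
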